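\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{An elementary proof of the hyperoctahedral Borsuk--Ulam theorem
for Stiefel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Musin's Borsuk--Ulam-type theorem for the
Stiefel manifold $V_{n,k}$ with the action of the hyperoctahedral group
$B_k$. The proof is one count of zeros modulo two. We replace $V_{n,k}$
by the product of $k$ spheres and the orthogonal group $O(k)$. On this
space there is an explicit polynomial model map whose zero orbits are
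counted by a coefficient of the polynomial in Musin's criterion.
No cohomology is used. We also include a short deduction of Musin's
theorem on equipartitions by mutually orthogonal hyperplanes.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Musin~\cite{Mus26} found a polynomial condition that forces a zero of
any map on a Stiefel manifold that is equivariant under signed
permutations (Theorem~\ref{thm:main} below). His proof computes a Gysin
map for $BB_k\to BO(k)$ by equivariant localization, which requires a
study of the fixed points in $O(k)/B_k$. It then reads off the condition
from Schur polynomials and the Schubert basis of the Grassmannian.

We prove the full theorem without these tools. Our only topological
input is the parity principle for free actions (Lemma~\ref{lem:parity}).
The rest follows from two facts of algebra: a diagonal matrix with
distinct entries has only the coordinate axes as eigenlines
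(Lemma~\ref{lem:spectral}), and a nonzero polynomial has no more roots
than its degree (Lemma~\ref{lem:spheres}).

Section~2 contains the whole proof of the zero theorem. Section~3
derives the application to orthogonal mass partitions.

\subsection{Borsuk--Ulam theorem for Stiefel manifolds}

Let $B_k\subset O(k)$ be the group of signed permutation matrices and
$A_k\cong(\mathbb Z/2)^k$ its diagonal subgroup. We write an orthonormal
$k$-frame in $\R^n$ as the rows of a matrix, so that
\[
 V_{n,k}=\{u\in\R^{k\times n}:uu^T=\one\},
\]
where $\one$ is the identity matrix. The group $B_k$ acts by left
multiplication.

For $I\subseteq[k]$, let $\R_{\lambda_I}$ be a line with basis vector
$e_I$, on which $\diag(\varepsilon_1,\ldots,\varepsilon_k)\in A_k$ acts
by $\prod_{i\in I}\varepsilon_i$. Put
\[
 W_j^+=\bigoplus_{|I|=j}\R_{\lambda_I},\qquad
 Q_j=\prod_{|I|=j}\Bigl(\sum_{i\in I}a_i\Bigr)
 \in\mathbb F_2[a_1,\ldots,a_k].
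\]
Letting a permutation $\sigma$ send $e_I$ to $e_{\sigma(I)}$ makes
$W_j^+$ a representation of $B_k$. Finally, put
\[
 \mathcal P_{n,k}=\mathbb F_2[a_1,\ldots,a_k]/
 (a_1^n,a_2^{n-1},\ldots,a_k^{n-k+1}).
\]

\begin{thm}[Musin {\cite[Theorem~1.1]{Mus26}}]\label{thm:main}
Let $2\le r\le k\le n$, $s\ge0$ and $m\ge1$. If
$P=Q_1^s(Q_2\cdots Q_r)^m$ is nonzero in $\mathcal P_{n,k}$, then each
continuous $B_k$-equivariant map
\[
 f:V_{n,k}\longrightarrow
 W=(W_1^+)^{\oplus s}\oplus\bigoplus_{j=2}^r(W_j^+)^{\oplus m}
\]
vanishes at some point.
\end{thm}

Our proof needs only one copy of $W_2^+$ in the target, so we state
the result in that form. Any finite-dimensional real representation $W$
of $A_k$ is a sum of lines,
$W=\R_{\lambda_{I_1}}\oplus\cdots\oplus\R_{\lambda_{I_N}}$. Define
\[
 P_W=\prod_{\nu=1}^N\Bigl(\sum_{i\in I_\nu}a_i\Bigr)
 \in\mathbb F_2[a_1,\ldots,a_k].
\]

\begin{thm}\label{thm:general}
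Let $1\le k\le n$ and $W=W_2^+\oplus U$, where $U$ is a
finite-dimensional real representation of $B_k$. Suppose that $P_W$
contains a monomial $a_1^{n_1}\cdots a_k^{n_k}$ with all $n_i<n$.
Then each continuous $B_k$-equivariant map $f:V_{n,k}\to W$ vanishes at
some point.
\end{thm}

In Theorem~\ref{thm:main} the target has $W_2^+$ as a summand and
$P_W=P$. The hypothesis there says that $P$ contains a monomial with
$n_i\le n-i$ for all $i$. So Theorem~\ref{thm:main} is a special case
of Theorem~\ref{thm:general}.

\medskip

The three lemmas we use are known, and we reprove them for completeness.
The parity principle goes back at least to B\'ar\'any's proof of the
Borsuk--Ulam theorem~\cite{Bar80}; see~\cite{Mus12} for a general form.
Lemma~\ref{lem:spheres} is the count behind Ramos's theorem for products
of spheres~\cite{Ramos}. Lemma~\ref{lem:spectral} was used by
Blagojevi\'c and Karasev~\cite{BK12} to prove Rattray's
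theorem~\cite{Rat54}, and by Musin~\cite{Mus26b} for an elementary proof
of the case $n=k$, $W=W_2^+$ of Theorem~\ref{thm:main}. Musin notes
in~\cite[Section~3]{Mus26b} that the summands $W_j^+$ with $j\ge3$ call
for a different construction or for characteristic classes. We also
borrow from Chan, Chen, Frick, and Hull~\cite[Theorem~3.3]{CCFH20} the
device of extending $f$ beyond $V_{n,k}$ and imposing orthogonality by
extra equations. They work with $A_k$ alone, and the extra equations
cost them an additional factor $Q_2$ in the criterion.

The new step is the space on which these ingredients are combined.
We write the unknown frame as $u=qx$, where $x$ lies in a product of
spheres and $q\in O(k)$. The group $B_k$ acts only on $q$, so the action
is free even where the rows of $x$ are dependent. The extra unknown $q$
has $\binom k2$ degrees of freedom, exactly the number of orthogonality
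equations, and so the additional factor $Q_2$ disappears.

\subsection{Orthogonal mass partitions}

By a \emph{measure} we mean a finite nonzero Borel measure on $\R^d$
that vanishes on all affine hyperplanes. The main application of
Theorem~\ref{thm:main} is the following criterion.

\begin{thm}[Musin {\cite[Theorem~1.3]{Mus26}}]\label{thm:mass}
Let $1\le r\le k\le d$ and $m\ge1$, and let $(Q_1\cdots Q_r)^m$ be
nonzero in $\mathcal P_{d+1,k}$. Given measures $\mu_1,\ldots,\mu_m$ on
$\R^d$, one can find $k$ mutually orthogonal hyperplanes, any $r$ of
which cut each $\mu_\ell$ into $2^r$ parts of equal measure.
\end{thm}

The problem for general $r$ was posed in~\cite{BK12}. Explicit dimension
bounds are extracted from Theorem~\ref{thm:mass} in~\cite{Mus26,FKM26}.
Those computations do not depend on how the theorem is proved, and we do
not repeat them.

\section{The zero theorem}

A zero of a smooth map between manifolds of equal dimension is
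\emph{nondegenerate} if the derivative there is injective.

\begin{lemma}[Parity principle]\label{lem:parity}
Let a finite group $G$ act smoothly and freely on a closed manifold $M$,
and let $E$ be a real representation of $G$ with $\dim E=\dim M$.
Suppose that the zeros of some smooth equivariant map $F_0:M\to E$ are
nondegenerate and form an odd number of orbits. Then each continuous
equivariant map $F:M\to E$ has a zero.
\end{lemma}

\begin{proof}
Suppose that $F$ has no zero. After approximating $F$ and averaging over
$G$, we may assume that it is smooth. Equivariant maps are sections of
the vector bundle $(M\times E)/G\to M/G$. Thus $(1-t)F_0+tF$ is a
section over $(M/G)\times[0,1]$, transverse to zero on the boundary.
Perturb it, keeping it fixed on the boundary, to be transverse to zero
everywhere. Its zero set is then a compact one-dimensional manifold with
boundary $F_0^{-1}(0)/G$. Such a boundary has an even number of points,
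a contradiction.
\end{proof}

For a symmetric $k\times k$ matrix $S$, put
$\off(S)=\sum_{i<j}S_{ij}\,e_{\{i,j\}}\in W_2^+$. Then
$\off(bSb^T)=b\cdot\off(S)$ for $b\in B_k$.

\begin{lemma}[Model map on $O(k)$]\label{lem:spectral}
Let $D=\diag(1,2,\ldots,k)$ and define $\theta:O(k)\to W_2^+$ by
$\theta(q)=\off(qDq^T)$. Then
\[
 \theta(bq\varepsilon)=b\cdot\theta(q)
 \qquad(b\in B_k,\ \varepsilon\in A_k),
\]
the zero set of $\theta$ is $B_k$, and the zero $\one$ is nondegenerate.
\end{lemma}

\begin{proof}
The identity holds because $\varepsilon D\varepsilon^T=D$. The matrix
$qDq^T$ is diagonal exactly when the rows of $q$ are eigenvectors of
$D$, that is, when $q\in B_k$. The derivative at $\one$ sends a
skew-symmetric matrix $X$ to $\off(XD-DX)$, whose coordinates are
$(j-i)X_{ij}$. So it is injective.
\end{proof}

\begin{lemma}[Model map on a product of spheres]\label{lem:spheres}
Let $W$ be a representation of $A_k$ such that $P_W$ contains the
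monomial $a_1^{n_1}\cdots a_k^{n_k}$. Let $A_k$ act on
$\Sigma=\mathbb S^{n_1}\times\cdots\times\mathbb S^{n_k}$ by changing
the signs of the factors. Then $\dim\Sigma=\dim W$, and there is a
smooth equivariant map $\varphi:\Sigma\to W$ whose zeros are
nondegenerate and form an odd number of orbits.
\end{lemma}

\begin{proof}
Write $W=\bigoplus_{\nu=1}^N\R_{\lambda_{I_\nu}}$. Comparing degrees
gives $\sum n_i=N$. Call $c:[N]\to[k]$ an \emph{assignment} if
$c(\nu)\in I_\nu$ for all $\nu$ and $|c^{-1}(i)|=n_i$ for all $i$.
Expanding the product $P_W$ shows that the number of assignments is odd.

Regard $x_i\in\mathbb S^{n_i}\subset\R^{n_i+1}$ as the coefficient
vector of a nonzero polynomial $x_i(t)$ of degree at most $n_i$.
Define an equivariant map by
\[
 \varphi_\nu(x_1,\ldots,x_k)=\prod_{i\in I_\nu}x_i(\nu),
 \qquad \nu=1,\ldots,N.
\]
If $\varphi(x)=0$, choose for each $\nu$ an index $c(\nu)\in I_\nu$ with
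$x_{c(\nu)}(\nu)=0$. Since $x_i$ has at most $n_i$ roots and
$\sum n_i=N$, the map $c$ is an assignment, and $x_i$ is a scalar
multiple of $\prod_{c(\nu)=i}(t-\nu)$. Conversely, for each assignment
these polynomials, scaled to unit length, form a zero. Hence the zero
orbits correspond bijectively to the assignments.

At such a zero exactly one factor of each $\varphi_\nu$ vanishes.
So a tangent vector $(y_1,\ldots,y_k)$ in the kernel of the derivative
satisfies $y_{c(\nu)}(\nu)=0$ for all $\nu$. Thus $y_i$ has degree at
most $n_i$ and vanishes at the $n_i$ roots of $x_i$, which makes it a
multiple of $x_i$. As $y_i\perp x_i$, we get $y_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\Sigma$ and $\varphi$ from Lemma~\ref{lem:spheres}. Since
$n_i<n$, we may regard each $\mathbb S^{n_i}$ as a subset of $\R^n$.
A point $x\in\Sigma$ is then a $k\times n$ matrix with unit rows.

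\medskip
\noindent{\bf Step 1: The test map.}
Let $G=A_k\times B_k$ act on $M=\Sigma\times O(k)$ and on
$E=W_2^+\oplus W$ by
\[
 (\varepsilon,b)\cdot(x,q)=(\varepsilon x,\,bq\varepsilon),
 \qquad
 (\varepsilon,b)\cdot(v,w)=(\varepsilon v,\,bw).
\]
The action on $M$ is free: $\varepsilon x=x$ forces $\varepsilon=\one$,
and then $bq=q$ forces $b=\one$. Also
$\dim M=\dim W+\binom k2=\dim E$.

By Tietze's theorem and averaging over $B_k$, extend $f$ to a continuous
$B_k$-equivariant map $\tilde f:\R^{k\times n}\to W$. Put
\[
 F:M\to E,\qquad F(x,q)=\bigl(\off(xx^T),\ \tilde f(qx)\bigr).
\]
This map is $G$-equivariant, since $(bq\varepsilon)(\varepsilon x)=bqx$.
If $F(x,q)=0$, then $xx^T=\one$, so $qx\in V_{n,k}$ and $f(qx)=0$.
It therefore suffices to construct a map $F_0:M\to E$ as in
Lemma~\ref{lem:parity}.

\medskip
\noindent{\bf Step 2: The model map.}
Write $\varphi=(\varphi',\varphi''):\Sigma\to W_2^+\oplus U$. The
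polynomial $\beta(q)=\prod_i\frac12q_{ii}(1+q_{ii})$ equals $1$ at
$\one$, vanishes on the rest of $B_k$, and satisfies
$\beta(\varepsilon q\varepsilon)=\beta(q)$ for $\varepsilon\in A_k$. Set
\[
 \psi(x,q)=\sum_{g\in B_k}\beta(g^{-1}q)\;g\,\varphi''(x)\ \in U.
\]
Then $\psi(x,b)=b\,\varphi''(x)$ for $b\in B_k$. Replacing $g$ by
$bg\varepsilon$ in the sum gives
$\psi(\varepsilon x,bq\varepsilon)=b\,\psi(x,q)$. Together with
Lemma~\ref{lem:spectral}, this shows that the smooth map
\[
 F_0(x,q)=\bigl(\varphi'(x),\ \theta(q),\ \psi(x,q)\bigr)
 \ \in\ W_2^+\oplus(W_2^+\oplus U)=E
\]
is $G$-equivariant.

\medskip
\noindent{\bf Step 3: The count.}
The middle component of $F_0$ vanishes exactly when $q\in B_k$. For such
$q$ the other two components are $\varphi'(x)$ and $q\,\varphi''(x)$.
Hence
\[
 F_0^{-1}(0)=\varphi^{-1}(0)\times B_k.
\]
This set consists of $|\varphi^{-1}(0)|/|A_k|$ orbits of $G$, an odd
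number by Lemma~\ref{lem:spheres}.

Each of these orbits contains a point $(x,\one)$. Let $(y,X)$ be in the
kernel of the derivative of $F_0$ at this point. The middle component
gives $X=0$, by Lemma~\ref{lem:spectral}. Since
$F_0(\,\cdot\,,\one)=(\varphi',0,\varphi'')$, the other two give
$d\varphi_x(y)=0$, so $y=0$. Thus all zeros of $F_0$ are nondegenerate,
and Lemma~\ref{lem:parity} yields a zero of $F$.
\end{proof}

\begin{remark}
The construction is a concrete form of the splitting principle.
The rows of $x$ single out $k$ ordered lines, and $D$ acts on the $i$th
line by the scalar $i$. Its spectrum is therefore always simple. By
contrast, a fixed quadratic form on $\R^n$ with $n>k\ge2$ has multiple
eigenvalues on some $k$-planes.
\end{remark}

\begin{remark}
The summand $W_2^+$ in Theorem~\ref{thm:general} cannot be omitted.
If $W$ is the determinant representation of $B_2$, then $P_W=a_1+a_2$,
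but the equivariant map $\det:V_{2,2}\to W$ has no zero.
\end{remark}

\section{Proof of the partition theorem}

We use the standard test functions, as in~\cite{Ramos}
and~\cite[Section~3]{Mus26}. For nonzero vectors
$v_i=(t_i,w_i)\in\R\times\R^d$, $i=1,\ldots,k$, and $I\subseteq[k]$, put
\[
 g_{\mu,I}(v_1,\ldots,v_k)
 =\int_{\R^d}\prod_{i\in I}\sgn\bigl(t_i+\langle w_i,y\rangle\bigr)\,d\mu(y).
\]
Since hyperplanes have measure zero, dominated convergence shows that
$g_{\mu,I}$ is continuous. It does not change when a vector $v_i$ is
multiplied by a positive number.

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
\noindent{\bf Step 1: Almost orthogonal hyperplanes.}
Fix $\eta>0$ and write the rows of $u\in V_{d+1,k}$ as $(t_i,w_i)$.
The numbers
\[
 g_{\mu_\ell,I}\bigl((t_1/\eta,w_1),\ldots,(t_k/\eta,w_k)\bigr),
 \qquad 1\le\ell\le m,\quad 1\le|I|\le r,
\]
are the coordinates of a continuous $B_k$-equivariant map
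$f_\eta:V_{d+1,k}\to\bigoplus_{j=1}^r(W_j^+)^{\oplus m}$.
For $r\ge2$ it has a zero by Theorem~\ref{thm:main} with $s=m$.
For $r=1$ the hypothesis means that $m+k-1\le d$. The lexicographically
leading monomial of $Q_2Q_1^m$ is $a_1^{m+k-1}a_2^{m+k-2}\cdots a_k^m$,
so Theorem~\ref{thm:general} applies to the map $(0,f_\eta)$ and again
gives a zero.

\medskip
\noindent{\bf Step 2: The limit.}
Choose $\rho$ so that the ball $|y|\le\rho$ carries more than half of
$\mu_1$. At a zero of $f_\eta$ we have $g_{\mu_1,\{i\}}=0$, so
$t_i/\eta+\langle w_i,y\rangle$ vanishes somewhere in this ball. Hence
$|t_i/\eta|\le\rho$. Along a suitable sequence $\eta\to0$, the vectors
$(t_i/\eta,w_i)$ converge to limits $(t_i^*,w_i^*)$. Since $t_i\to0$ and
$t_it_j+\langle w_i,w_j\rangle=\delta_{ij}$, the vectors $w_i^*$ are
orthonormal. By continuity, $g_{\mu_\ell,I}$ vanishes at the limit for
all $\ell$ and $1\le|I|\le r$.

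Consider the mutually orthogonal hyperplanes
$t_i^*+\langle w_i^*,y\rangle=0$. Given $J\subseteq[k]$ with $|J|=r$ and
signs $s_i=\pm1$ for $i\in J$, the corresponding cell has indicator
function
\[
 2^{-r}\prod_{i\in J}\bigl(1+s_i\sgn(t_i^*+\langle w_i^*,y\rangle)\bigr)
\]
off these hyperplanes. Expand the product and integrate against
$\mu_\ell$. Only the constant term remains, so the cell has measure
$2^{-r}\mu_\ell(\R^d)$.
\end{proof}

\medskip

\noindent{\bf AI use statement.} This note was written by a large
language model.

\end{document}
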